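\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\len}{\mathfrak{l}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\newcommand{\gadrank}{\rank_{\mathrm{GAD}}}
\newcommand{\cactusrank}{\rank_{\mathrm{cactus}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Generalized Additive Decompositions of Low Regularity]{A Short Proof of Uniqueness for Generalized Additive Decompositions of Low Regularity}
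\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrilli, Mourrain and Taufer proved that a Generalized Additive Decomposition (GAD) of a degree-$d$ form is its only minimal GAD, and defines its only minimal apolar scheme, whenever the regularity $\rho$ of the associated scheme satisfies $2\rho<d$. The size of the GAD is then the rank of a Catalecticant matrix.

We give a short, self-contained proof. Minimality and uniqueness come from one inequality, which expresses the strict growth of the Hilbert function of the union of two apolar schemes. The same inequality shows that the size of any other GAD is larger by at least $d-2\rho$, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric tensors arise as moments and cumulants of multivariate data, and one decomposes them in order to recover the parameters behind the data. The recovered parameters are meaningful when the decomposition is unique. A Waring decomposition writes a symmetric tensor of order $d$, viewed as a form of degree $d$, as a sum of powers $\ell^d$ of linear forms. A Generalized Additive Decomposition (GAD) also allows terms $\omega\,\ell^{d-k}$ with $\omega$ of degree $k$, which correspond to multiple points. This paper concerns a criterion of Barrilli, Mourrain and Taufer \cite{BMT} for a GAD to be minimal and unique.

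\smallskip
\paragraph{\emph{State of the art.}}
For binary forms, the uniqueness of short GADs is classical \cite[\S 1.3]{IK}. In more variables, Iarrobino and Kanev proved that an apolar scheme of low regularity is the only minimal one if it is \emph{tight}, i.e., if its length is a Catalecticant rank \cite[Theorem 5.3E]{IK}. Cho and Iarrobino recovered Gorenstein schemes from general apolar forms of large degree and obtained uniqueness results for GADs \cite{CI}. Buczy\'nska and Buczy\'nski showed that, for forms of low rank, all short apolar schemes contain the minimal one \cite[Theorem 1.6]{BB}. For simple points, criteria in terms of regularity are due to Ballico \cite{Bal} and to Mourrain and Oneto \cite[Theorem 2.17]{MO}. The latter argument is the shortest we know in that case: it identifies the ideal of the points with Catalecticant kernels in low degrees, and then uses the theorem that regularity bounds the degrees of generators.

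The criterion for arbitrary GADs is \cite[Theorems 5.6 and 5.8]{BMT}. Its proof also goes through generators, by showing that the kernel of a truncated Hankel operator generates the ideal of the GAD. It further uses a generalized Kronecker theorem, the structure of the dual of an Artinian algebra, a regularity criterion of Bayer and Stillman, and the Gorenstein property of minimal apolar schemes. As noted in \cite{BMT}, the statement on schemes can also be deduced from \cite[Theorem 5.3E]{IK} once tightness has been established. Later work addresses the computation of minimal local GADs \cite{RT} and of the cactus rank \cite{BJR}.

\smallskip
\paragraph{\emph{Novel contributions.}}
We give an elementary proof of the following statement (Theorems \ref{thm:cactus} and \ref{thm:gad}).

\smallskip
\noindent\textbf{Theorem.} {\it Let $f$ be a form of degree $d$ with a GAD of size $r$. Let $Z$ be the associated scheme, and let $\rho$ be the Castelnuovo--Mumford regularity of its homogeneous coordinate ring. If $2\rho\le d$, then
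$$
\gadrank(f)=\cactusrank(f)=\rank H_f^{d-c,c}=r\qquad\text{for all }\rho\le c\le d-\rho,
$$
where $H_f^{d-c,c}$ is the Catalecticant of $f$. Every other GAD of $f$ has size at least $r+d-2\rho$, and every apolar scheme not containing $Z$ has length at least $r+d-2\rho$.

In particular, if $\rho\le\lfloor\frac{d-1}{2}\rfloor$, then the equalities hold for $c=\lfloor\frac{d-1}{2}\rfloor$, the given GAD is the only minimal GAD of $f$, and $Z$ is the only minimal scheme apolar to $f$.}

\smallskip
The last sentence is the main theorem of \cite{BMT}. The versions in \cite[Theorems 5.6 and 5.8]{BMT} are also covered, since their hypothesis $\rho\le\min(d-c,c-1)$ gives $2\rho<d$ and $\rho\le c\le d-\rho$.

The simplification is that we never reconstruct an ideal from generators. We compare a competing apolar scheme $Y$ with the union $Y\cup Z$. Writing $\len$ for length and $h$ for the Hilbert function, we obtain
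$$
\len(Y)\ \ge\ h_Y(d-\rho)\ =\ h_{Y\cup Z}(d-\rho)\ \ge\ \min\{\len(Y\cup Z),\ r+d-2\rho\}.
$$
So either $Y$ is long, or it contains $Z$. Nothing about the generators, the regularity or the local structure of $Y$ is needed, and none of the results quoted above is used.

The ingredients are known, and we include their proofs. The Hilbert function of the union of two decompositions is a standard tool in Waring identifiability \cite{AC,BaBe,BaCh}, from which we borrow the idea. The computation of the Catalecticant kernel is the analogue for multiple points of \cite[Lemma 2.15]{MO}, and is also part of \cite[Theorem 4.11]{BMT}. Our contribution is to combine them into the inequality above, which also yields the case $2\rho=d$ and the gap $d-2\rho$.

\medskip
\paragraph{\emph{Paper structure.}}
Section \ref{sec:prelim} fixes the notation and recalls how Hilbert functions grow. Section \ref{sec:gad} attaches a scheme to a GAD. Section \ref{sec:main} proves the theorem and shows that its bounds are attained.

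\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\kk$ of characteristic zero. Let $V$ be a vector space with basis $z_0,\dots,z_n$, and let $x_0,\dots,x_n$ be the dual basis. Forms to be decomposed lie in $\cD=\kk[z_0,\dots,z_n]$, and equations of subschemes of $\PP^n=\PP(V)$ lie in $\cS=\kk[x_0,\dots,x_n]$. These two rings are identified in \cite{BMT}; keeping them apart makes apolarity independent of the basis. We write $\bx=(x_1,\dots,x_n)$, $\bz=(z_1,\dots,z_n)$ and $R=\kk[\bx]$.

\subsection{Apolar duality}
An element $w\in\cD$ acts on $\cS$ as the differential operator $w(\partial)$ obtained by replacing $z_j$ with $\partial/\partial x_j$. A form $f\in\cD_d$ determines, and is determined by, the functional
$$
f^*:\cS_d\to\kk,\qquad p\mapsto\tfrac1{d!}\,f(\partial)p .
$$
For $0\le c\le d$, its \emph{Catalecticant} in degree $(d-c,c)$ is the linear map
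$$
H_f^{d-c,c}:\cS_c\to\cS_{d-c}^*,\qquad p\mapsto\big(q\mapsto f^*(pq)\big).
$$

By a \emph{scheme} we mean a zero-dimensional subscheme $Y\subset\PP^n$. We denote its saturated ideal by $I(Y)\subset\cS$ and its length by $\len(Y)$. The union $Y\cup Z$ is the scheme with ideal $I(Y)\cap I(Z)$.

\begin{definition}
A scheme $Y$ is \emph{apolar} to $f\in\cD_d$ if $f^*$ vanishes on $I(Y)_d$. The least length of such a scheme is the \emph{cactus rank} $\cactusrank(f)$, and the apolar schemes of this length are called \emph{minimal}.
\end{definition}

\subsection{Hilbert functions}
The \emph{Hilbert function} of $Y$ is $h_Y(e)=\dim\cS_e/I(Y)_e$. Choose coordinates in which $Y$ lies in the chart $x_0\ne0$, and let $J\subset R$ be its affine ideal. Setting $x_0=1$ identifies $\cS_e$ with $R_{\le e}$ and $I(Y)_e$ with $J\cap R_{\le e}$. Thus $h_Y(e)$ is the dimension of the image of $R_{\le e}$ in $R/J$, whereas $\len(Y)=\dim R/J$.

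The \emph{Castelnuovo--Mumford regularity} $\reg(\cS/I(Y))$ is the largest value of $a-i$ such that $\cS(-a)$ occurs at step $i$ of the minimal free resolution of $\cS/I(Y)$. The next lemma is classical \cite[Theorem 1.69]{IK}. Its second part serves only to translate the regularity hypothesis.

\begin{lemma}\label{lem:growth}
Let $Y$ be a scheme and let $e,t\ge0$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\len(Y)\ge h_Y(e+t)\ge\min\{\len(Y),\,h_Y(e)+t\}$;
\item $h_Y(e)=\len(Y)$ if $e\ge\reg(\cS/I(Y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A_e$ be the image of $R_{\le e}$ in $R/J$. If $A_{e+1}=A_e$, then $A_e$ contains $1$ and is stable under multiplication by the variables, so $A_e=R/J$. Hence the chain $A_0\subseteq A_1\subseteq\cdots$ increases strictly until it fills $R/J$.

(ii) Since $x_0$ is a non-zero-divisor on $\cS/I(Y)$, the resolution has length at most $n$ by the Auslander--Buchsbaum formula. So each of its summands $\cS(-a)$ has $a-n\le\reg(\cS/I(Y))$. As $\dim\cS(-a)_e=\binom{e-a+n}{n}$ is a polynomial in $e$ for $e\ge a-n$, the function $h_Y$ agrees with a polynomial for $e\ge\reg(\cS/I(Y))$. By (i), this polynomial is the constant $\len(Y)$.
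\end{proof}

\section{GADs and their associated schemes}\label{sec:gad}

In this section, we recall the definitions of \cite{BMT} and check that the size of a GAD is the length of an apolar scheme.

\begin{definition}
A \emph{GAD} of a non-zero form $f\in\cD_d$ is an expression
$$
f=f_1+\dots+f_s,\qquad f_i=\omega_i\,\ell_i^{d-k_i},\qquad \omega_i\in\cD_{k_i},\quad 0\le k_i\le d,
$$
where the $\ell_i\in V$ define distinct points $[\ell_i]\in\PP^n$ and $\ell_i\nmid\omega_i$.
\end{definition}

The pair $([\ell_i],f_i)$ determines $k_i$, and it determines $\omega_i$ once $\ell_i$ is scaled. We regard two GADs as equal when they have the same set of such pairs.

Given a GAD, choose coordinates and rescale so that $\ell_i=z_0+\xi_{i,1}z_1+\dots+\xi_{i,n}z_n$ with $\xi_i\in\kk^n$. Expand $f_i=\sum_{j=0}^{k_i}\omega_{i,j}\,\ell_i^{d-j}$ with $\omega_{i,j}\in\kk[\bz]_j$. Define polynomials $w_i\in\kk[\bz]$ and functionals $\varphi_i,\varphi\in R^*$ by
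$$
w_i=\sum_{j=0}^{k_i}\frac{(d-j)!}{d!}\,\omega_{i,j},\qquad
\varphi_i(p)=\big(w_i(\partial)p\big)(\xi_i),\qquad
\varphi=\varphi_1+\dots+\varphi_s .
$$
For $\psi\in R^*$, let $\Ann\psi$ be the ideal $\{p\in R\mid\psi(pR)=0\}$.

\begin{definition}\label{def:size}
Let $\mu_i$ be the dimension of the space spanned by $w_i$ and its partial derivatives of all orders. The \emph{size} of the GAD is $\mu_1+\dots+\mu_s$. The least size of a GAD of $f$ is the \emph{GAD-rank} $\gadrank(f)$, and the GADs of this size are called \emph{minimal}. The scheme $Z$ \emph{associated} with the GAD is the one with affine ideal $\Ann\varphi$.
\end{definition}

In \cite{BMT}, $w_i$ is denoted $\omega_i^{d,\ell_i,\bx}$, and the ideal of the GAD is spanned by the forms that annihilate the functional $q\mapsto\varphi(q(1,\bx))$ on $\cS$. These are the forms $p$ with $p(1,\bx)\in\Ann\varphi$, so that ideal is $I(Z)$. The following properties are instances of Macaulay duality; see also \cite{BMT,BOT,Mou}.

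\begin{lemma}\label{lem:gad}
Let $Z_i$ be defined by the affine ideal $\Ann\varphi_i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z_i$ has support $[\ell_i]$ and length $\mu_i$, and $Z=Z_1\sqcup\dots\sqcup Z_s$. Hence $\len(Z)$ is the size of the GAD.
\item $f_i^*(p)=\varphi_i(p(1,\bx))$ for all $p\in\cS_d$. Hence $Z_i$ is apolar to $f_i$, and $Z$ is apolar to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $q\in R$ and $\alpha\in\mathbb N^n$, the Leibniz rule gives
$$
\varphi_i\big((\bx-\xi_i)^\alpha q\big)=\big((\partial_{\bz}^\alpha w_i)(\partial)\,q\big)(\xi_i).
$$
So $\Ann\varphi_i$ is the kernel of the linear map $R\to\kk[\bz]$ sending $(\bx-\xi_i)^\alpha$ to $\partial_{\bz}^\alpha w_i$. This map has rank $\mu_i\ge1$ and kills $(\bx-\xi_i)^\alpha$ for $|\alpha|>k_i$, which gives the length and the support of $Z_i$. As the supports are distinct, the Chinese remainder theorem provides $u_i\in R$ with $u_i\equiv\delta_{ij}$ modulo $\Ann\varphi_j$ for all $j$. Then $\varphi_i(q)=\varphi(u_iq)$ for all $q\in R$, so $\Ann\varphi\subseteq\bigcap_i\Ann\varphi_i$. The reverse inclusion holds because $\varphi=\sum_i\varphi_i$.

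(ii) For $q\in\cS_m$, Euler's identity gives $\ell_i(\partial)^mq=m!\,q(1,\xi_i)$. Taking $q=\omega_{i,j}(\partial)p$ and $m=d-j$, and summing over $j$, we get $f_i^*(p)=(w_i(\partial)p)(1,\xi_i)$. This equals $\varphi_i(p(1,\bx))$, since $w_i$ does not involve $z_0$.
\end{proof}

\begin{remark}
The scheme $Z_i$, and hence $\mu_i$, is known not to depend on the coordinates; see \cite{BJMR,BOT} and \cite[Proposition 3.4]{BMT}. We do not need this, because Section \ref{sec:main} allows each GAD to come with its own coordinates. It also has a short proof. Let $\mathcal O$ be the local ring of $\PP^n$ at $[\ell_i]$, and let $M=x_0^d\,\mathcal O$ be the module of homogeneous rational functions of degree $d$ that are regular at $\ell_i$. By Euler's identity, every $F\in M$ satisfies
$$
\Phi(F):=\tfrac{(d-k_i)!}{d!}\,\big(\omega_i(\partial)F\big)(\ell_i)=\big(w_i(\partial)F\big)(\ell_i).
$$
The second expression shows that $Z_i$ is defined by the ideal $\{a\in\mathcal O\mid\Phi(aM)=0\}$, and the first involves no coordinates.
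\end{remark}

\section{Ranks and minimal decompositions}\label{sec:main}

In this section, we fix a GAD $f=f_1+\dots+f_s\in\cD_d$ of size $r$, with functional $\varphi$ and associated scheme $Z=Z_1\sqcup\dots\sqcup Z_s$. We set $\rho=\reg(\cS/I(Z))$. By Lemmas \ref{lem:growth}(ii) and \ref{lem:gad}(i),
\begin{equation}\label{eq:reg}
h_Z(e)=\len(Z)=r\qquad\text{for all }e\ge\rho.
\end{equation}

\subsection{The main inequality}

\begin{proposition}\label{prop:main}
Assume that $2\rho\le d$. Then $\ker H_f^{d-c,c}=I(Z)_c$ for $0\le c\le d-\rho$, and every scheme $Y$ apolar to $f$ satisfies
\begin{equation}\label{eq:main}
\len(Y)\ \ge\ h_Y(d-\rho)\ \ge\ \min\{\len(Y\cup Z),\ r+d-2\rho\}.
\end{equation}
\end{proposition}

\begin{proof}
Since $d-c\ge\rho$, equation \eqref{eq:reg} says that $R=R_{\le d-c}+\Ann\varphi$. Identify $\cS_c$ with $R_{\le c}$. By Lemma \ref{lem:gad}(ii), for $p\in\cS_c$ we have
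$$
p\in\ker H_f^{d-c,c}\iff\varphi(pR_{\le d-c})=0\iff\varphi(pR)=0\iff p\in I(Z)_c .
$$

Now let $p\in I(Y)_{d-\rho}$. Then $f^*$ vanishes on $p\,\cS_\rho\subseteq I(Y)_d$, so $p\in\ker H_f^{\rho,d-\rho}=I(Z)_{d-\rho}$. Thus $I(Y)$ and $I(Y)\cap I(Z)$ agree in degree $d-\rho$. Applying Lemma \ref{lem:growth}(i) to $Y$ and to $Y\cup Z$, we obtain
$$
\len(Y)\ge h_Y(d-\rho)=h_{Y\cup Z}(d-\rho)\ge\min\{\len(Y\cup Z),\ h_{Y\cup Z}(\rho)+d-2\rho\}.
$$
Finally, $h_{Y\cup Z}(\rho)\ge h_Z(\rho)=r$.
\end{proof}

\subsection{Cactus rank}

\begin{theorem}\label{thm:cactus}
Assume that $2\rho\le d$. Then
$$
\cactusrank(f)=\rank H_f^{d-c,c}=r\qquad\text{for all }\rho\le c\le d-\rho .
$$
Every apolar scheme $Y$ with $\len(Y)<r+d-2\rho$ contains $Z$ and satisfies $h_Y(d)=\len(Y)$. In particular, if $2\rho<d$, then $Z$ is the only minimal apolar scheme.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:main} and \eqref{eq:reg}, $\rank H_f^{d-c,c}=h_Z(c)=r$. Both entries of the minimum in \eqref{eq:main} are at least $r$, and $Z$ is apolar of length $r$. So $\cactusrank(f)=r$.

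If $\len(Y)<r+d-2\rho$, then \eqref{eq:main} forces $\len(Y)\ge h_Y(d-\rho)\ge\len(Y\cup Z)$. Since $Y\subseteq Y\cup Z$, both inequalities are equalities. Hence $Y=Y\cup Z$, and $h_Y(d)=\len(Y)$ by Lemma \ref{lem:growth}(i). When $2\rho<d$, this applies to every apolar scheme of length $r$, which therefore equals $Z$.
\end{proof}

\subsection{GAD-rank}

\begin{theorem}\label{thm:gad}
Assume that $2\rho\le d$. Then $\gadrank(f)=r$, and every other GAD of $f$ has size at least $r+d-2\rho$. In particular, if $2\rho<d$, then the given GAD is the only minimal one.
\end{theorem}

\begin{proof}
Let $f=g_1+\dots+g_t$ be any GAD, with associated scheme $Y=Y_1\sqcup\dots\sqcup Y_t$. By Lemma \ref{lem:gad}, $Y$ is apolar to $f$ and the size of this GAD is $\len(Y)$. This is at least $r$ by Theorem \ref{thm:cactus}, so $\gadrank(f)=r$.

Suppose that $\len(Y)<r+d-2\rho$. Then $Z\subseteq Y$ and $h_Y(d)=\len(Y)$, again by Theorem \ref{thm:cactus}. Number the $Y_i$ so that $Z_i\subseteq Y_i$ for $i\le s$, and put $f_i=0$ for $s<i\le t$. By Lemma \ref{lem:gad}(ii), each $f_i^*-g_i^*$ is a functional on $\cS_d/I(Y_i)_d$. The map
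$$
\cS_d\longrightarrow\bigoplus_{i=1}^t\cS_d/I(Y_i)_d
$$
has rank $h_Y(d)=\sum_i\len(Y_i)\ge\sum_ih_{Y_i}(d)$, so it is surjective. Its transpose is therefore injective, and it sends $(f_i^*-g_i^*)_i$ to $f^*-f^*=0$. Thus $f_i=g_i$ for all $i$. Since no $g_i$ is zero, $t=s$, and the two GADs have the same points and the same terms.
\end{proof}

This completes the proof of the theorem stated in the introduction. Its bounds are attained for every $d$ and $\rho$.

\begin{example}\label{ex:sharp}
Let $n=1$ and $0\le2\rho\le d$. The $d$-th powers of $d+2$ pairwise non-proportional linear forms satisfy a linear relation. Any $d+1$ of them are independent, so no coefficient of the relation vanishes. Moving $\rho+1$ terms to one side gives two Waring decompositions of one form, with disjoint supports. The first has size $r=\rho+1$ and regularity $\rho$, since its ideal is generated by one form of degree $\rho+1$. The second has size $d+1-\rho=r+d-2\rho$. In particular, both uniqueness statements can fail when $2\rho=d$.
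\end{example}

\begin{example}
Let $n=1$, $d\ge2$ and $f=z_1z_0^{d-1}$, viewed as a GAD with one term and $\ell_1=z_0$. Then $w_1=z_1/d$ and $I(Z)=(x_1^2)$, so $r=2$ and $\rho=1$. By Theorem \ref{thm:gad}, every other GAD of $f$ has size at least $d$. This includes the classical lower bound $d$ for the Waring rank of $f$.
\end{example}

\section*{Conclusions and Limitations}

The minimality and uniqueness of a GAD of low regularity, and of its scheme, rest on two elementary facts: the Catalecticant kernels agree with the ideal of the GAD up to degree $d-\rho$, and the Hilbert function of a scheme grows strictly until it reaches the length.

The argument does not apply when $2\rho>d$, where the GAD-rank can exceed the cactus rank \cite[Section 6.2]{BMT}. It also does not compute the decomposition. For that task, we refer to the eigenvalue algorithm of \cite[Section 6.1]{BMT}.

\begin{thebibliography}{99}

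\bibitem{AC}
{\sc E.~Angelini and L.~Chiantini}, {\em On the identifiability of ternary forms}, Linear Algebra Appl., 599 (2020), pp.~36--65.

\bibitem{Bal}
{\sc E.~Ballico}, {\em An effective criterion for the additive decompositions of forms}, Rend. Istit. Mat. Univ. Trieste, 51 (2019), pp.~1--12.

\bibitem{BaBe}
{\sc E.~Ballico and A.~Bernardi}, {\em Decomposition of homogeneous polynomials with low rank}, Math. Z., 271 (2012), pp.~1141--1149.

\bibitem{BaCh}
{\sc E.~Ballico and L.~Chiantini}, {\em A criterion for detecting the identifiability of symmetric tensors of size three}, Differential Geom. Appl., 30 (2012), pp.~233--237.

\bibitem{BMT}
{\sc E.~Barrilli, B.~Mourrain, and D.~Taufer}, {\em Generalized additive decompositions of symmetric tensors}, arXiv:2510.25681, 2025.

\bibitem{BJMR}
{\sc A.~Bernardi, J.~Jelisiejew, P.~Macias Marques, and K.~Ranestad}, {\em On polynomials with given Hilbert function and applications}, Collect. Math., 69 (2018), pp.~39--64.

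\bibitem{BJR}
{\sc A.~Bernardi, J.~Jelisiejew, and O.~Reig Fit\'e}, {\em Hankel and multiplication tensor completions for cactus rank}, arXiv:2606.30600, 2026.

\bibitem{BOT}
{\sc A.~Bernardi, A.~Oneto, and D.~Taufer}, {\em On schemes evinced by generalized additive decompositions and their regularity}, J. Math. Pures Appl., 188 (2024), pp.~446--469.

\bibitem{BB}
{\sc W.~Buczy\'nska and J.~Buczy\'nski}, {\em Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom., 23 (2014), pp.~63--90.

\bibitem{CI}
{\sc Y.~H.~Cho and A.~Iarrobino}, {\em Inverse systems of zero-dimensional schemes in $\mathbb P^n$}, J. Algebra, 366 (2012), pp.~42--77.

\bibitem{IK}
{\sc A.~Iarrobino and V.~Kanev}, {\em Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{Mou}
{\sc B.~Mourrain}, {\em Polynomial-exponential decomposition from moments}, Found. Comput. Math., 18 (2018), pp.~1435--1492.

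\bibitem{MO}
{\sc B.~Mourrain and A.~Oneto}, {\em On minimal decompositions of low rank symmetric tensors}, Linear Algebra Appl., 607 (2020), pp.~347--377. Numbering as in arXiv:1805.11940.

\bibitem{RT}
{\sc O.~Reig Fit\'e and D.~Taufer}, {\em Determinantal computation of minimal local GADs}, arXiv:2603.08836, 2026.

\end{thebibliography}

\end{document}
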